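\documentclass[oneside,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{probl}[theor]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uD}{\overline{D}}
\newcommand{\lD}{\underline{D}}

\title{Slow entropy and the complexity of topological models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katok and Thouvenot showed that the slow entropy of a measure-preserving action is bounded by the orbit complexity of any of its topological models. We show that this bound has no converse. There are weakly mixing rank-one $\Z^d$-actions of arbitrarily slow measure complexity that are disjoint from all topological systems of a prescribed subexponential complexity. For $d\ge2$ this gives actions of arbitrarily small slow entropy that are disjoint from all smooth actions on compact manifolds. For lower growth rates the answer is the opposite: every aperiodic ergodic transformation has a strictly ergodic model with the same lower entropy dimension. We also compute the infimum of the upper entropy dimension over zero-dimensional models.
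\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The complexity of a dynamical system is the number of orbit segments of a given size that an observer can tell apart. In topological dynamics all orbits are counted. In ergodic theory one discards a small set of orbits, and ignores a small fraction of the observations along the others. Entropy records the exponential growth rate of these numbers, and slow entropy records their growth on other scales.

Put $Q_n=\{0,\dots,n-1\}^d$. Let $\X=(X,\mu,T)$ be a measure-preserving action of $\Z^d$, and let $\alpha\colon X\to A$ be a finite partition. The \emph{$n$-name} of $x$ is the word $(\alpha(T^vx))_{v\in Q_n}$. We denote by $S(\alpha,n,\eps)$ the least number of balls of radius $\eps$, in the normalized Hamming metric, that cover the $n$-names of a set of measure at least $1-\eps$. We say that $\X$ has \emph{measure complexity at most $(a_n)$} if, for every $\alpha$ and $\eps>0$, we have $S(\alpha,n,\eps)\le a_n$ for all large $n$.

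A \emph{topological system} is an action $U$ of $\Z^d$ by homeomorphisms of a compact metric space $(Y,\rho)$. We denote by $N(Y,n,\delta)$ the least size of a $\delta$-spanning set for the metric
\[
\rho_n(y,y')=\max_{v\in Q_n}\rho(U^vy,U^vy').
\]
We say that $Y$ has \emph{topological complexity at most $(b_n)$} if, for every $\delta>0$, we have $N(Y,n,\delta)\le b_n$ for all large $n$. The system $Y$ is a \emph{model} of $\X$ if $\X$ is isomorphic to $(Y,\nu,U)$ for some invariant measure $\nu$.

The growth of $S$ was studied as an isomorphism invariant by Katok and Thouvenot \cite{KT97} and by Ferenczi \cite{Fe97}; see the survey \cite{KKW}. It is bounded by the topological complexity of every model. For a smooth action on a compact manifold the latter is at most $e^{Cn}$. Katok and Thouvenot used this to construct zero-entropy $\Z^2$-actions without a smooth model. Hochman \cite{Ho12} obtained an analogous result for infinite measures.

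On the exponential scale nothing is lost in the comparison with a model. By the theorem of Jewett \cite{Je70} and Krieger \cite{Kr72}, an ergodic transformation has a strictly ergodic model, and the topological entropy of this model equals the Kolmogorov--Sinai entropy. On slower scales the variational principle can fail, even for uniquely ergodic systems; see \cite{ADP10}, \cite{KVW19}, \cite{COVZ} and \cite{CV26}. These results concern particular topological systems. For instance, the counterexamples in \cite{KVW19} are models of rotations, and a rotation also has a model of bounded complexity.

This leaves two questions, which to our knowledge have not been answered. Can the variational principle always be restored by a better choice of the model? And is slow entropy the only obstruction to the smooth realization of $\Z^d$-actions for $d\ge2$? Our main theorem answers both in the negative, with the widest possible gap.

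\begin{theor}\label{thm: main}
Let $d\ge1$. Let $a_n\to\infty$, and let $b_n\ge1$ satisfy $\log b_n=o(n^d)$. There is a free, weakly mixing, rank-one action $\X$ of $\Z^d$ with the following properties.
\begin{enumerate}
\item The measure complexity of $\X$ is at most $(a_n)$.
\item If $Y$ has topological complexity at most $(b_n)$, then $\X$ is disjoint from $(Y,\nu,U)$ for every invariant probability measure $\nu$.
\end{enumerate}
In particular, no nontrivial factor of $\X$ has a model of topological complexity at most $(b_n)$.
\end{theor}

For $d=1$ neither hypothesis can be dropped. Bounded measure complexity forces discrete spectrum \cite{Fe97}, and a Jewett--Krieger model of a zero-entropy transformation has subexponential complexity. Transformations of arbitrarily slow unbounded measure complexity were already found in \cite{Fe97}; the new assertion is the second one.

\begin{cor}\label{cor: smooth}
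Let $d\ge2$ and $a_n\to\infty$. There is a weakly mixing rank-one action of $\Z^d$, of measure complexity at most $(a_n)$, that is disjoint from every action by Lipschitz homeomorphisms of a compact metric space of finite upper box dimension, with respect to every invariant probability measure. In particular, it is disjoint from all $C^1$ actions on compact manifolds.
\end{cor}

A zero-entropy transformation with no $C^\infty$ model preserving a smooth volume was recently announced in \cite{OAI26}. Corollary \ref{cor: smooth} is of a different kind: it needs $d\ge2$, but it covers all invariant measures and Lipschitz regularity.

The upper bound in Theorem \ref{thm: main} is Proposition \ref{prop: upper}, and disjointness is Proposition \ref{prop: disjoint}. The action is a perturbed odometer. At the $k$-th step we displace towers according to all possible binary patterns, as in constructions with random spacers \cite{Or72}, but only on a part of the space of measure about $1/k$. Since $1/k\to0$, the numbers $S(\alpha,n,\eps)$ do not see the displacements. Since $\sum1/k=\infty$, almost every orbit meets them at infinitely many scales, and a system correlated with $\X$ has to record them. To show this we turn an approximation in mean into a Hamming approximation along almost every orbit, and then count Hamming balls. Alpeev \cite{A18} uses this technique to show that asymptotic Kolmogorov complexity does not increase under factor maps.

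The remaining results are for $d=1$. Write $\log^+t=\log\max(t,1)$. The \emph{upper entropy dimensions} of $\X$ and $Y$, that is, their upper slow entropies on the scale $\exp(n^t)$, are
\begin{align*}
\uD(\X)&=\sup_{\alpha,\eps}\limsup_{n\to\infty}\frac{\log^+\log S(\alpha,n,\eps)}{\log n},\\
\uD(Y)&=\sup_{\delta}\limsup_{n\to\infty}\frac{\log^+\log N(Y,n,\delta)}{\log n}.
\end{align*}
The \emph{lower entropy dimensions} $\lD(\X)$ and $\lD(Y)$ are defined with lower limits. Theorem \ref{thm: main}, with $a_n=n$ and $\log b_n=n/\log(n+1)$, gives a transformation with $\uD(\X)=0$ all of whose models have $\uD(Y)=1$. For lower limits, on the other hand, the Jewett--Krieger theorem survives.

\begin{theor}\label{thm: lower}
Let $\X$ be an aperiodic ergodic transformation.
\begin{enumerate}
\item There is a strictly ergodic zero-dimensional model $Y$ of $\X$ with $\lD(Y)=\lD(\X)$.
\item Suppose that for every $\alpha$ and $\eps>0$ we have $S(\alpha,n,\eps)\le a_n$ for infinitely many $n$. Then there is a strictly ergodic zero-dimensional model $Y$ such that, for every $\delta>0$ and some $C_\delta$, we have $N(Y,n,\delta)\le C_\delta\,n\,a_n^2$ for infinitely many $n$.
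\end{enumerate}
\end{theor}

So the models in Theorem \ref{thm: main} must be complex at infinitely many scales, but for $d=1$ they need not be complex at all large scales.

For zero-dimensional models we can say what replaces $\uD(\X)$. It is the growth of Shannon entropy, a quantity studied by Blume \cite{Bl97}. For a measurable set $A$, let $H(A,n)$ be the entropy of the distribution of the $n$-names of $1_A$, and put
\[
\gamma(A)=\limsup_{n\to\infty}\frac{\log^+H(A,n)}{\log n}.
\]
Let $\gamma(\X)$ be the infimum of those $\beta$ for which the sets $A$ with $\gamma(A)<\beta$ are dense in the measure algebra.

\begin{theor}\label{thm: upper}
For every measure-preserving transformation $\X$, the infimum of $\uD(Y)$ over the zero-dimensional models $Y$ of $\X$ equals $\gamma(\X)$.
\end{theor}

Theorems \ref{thm: lower} and \ref{thm: upper} are proved in Sections \ref{sec: JK} and \ref{sec: zero}. We do not know the answer to the following question.

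\begin{probl}
Does Theorem \ref{thm: upper} remain true if the infimum is taken over all models, or over strictly ergodic models of an ergodic $\X$?
\end{probl}

\section{Preliminaries}

Logarithms are to base $2$, and $e_1,\dots,e_d$ is the standard basis of $\Z^d$.

\subsection{Actions and ergodic theory}
Measure-preserving actions are invertible and act on standard probability spaces. A \emph{joining} of two actions is a measure on the product space that is invariant under the diagonal action and has the given marginals. The actions are \emph{disjoint} if the product measure is their only joining. A topological system is \emph{strictly ergodic} if it is minimal and has a unique invariant probability measure. We refer to \cite{Gl03} for these notions.

We use the ergodic theorems for cubes \cite[Chapter 6]{Kre85} in the following form. For an ergodic action of $\Z^d$ and a bounded measurable function, the averages over $Q_n$ converge to the integral in $L^1$, and the averages over $(-n,n)^d\cap\Z^d$ converge to it almost everywhere.

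\subsection{Measure and topological complexity}
The following inequality is the one from \cite{KT97}. We include the short proof.

\begin{prop}\label{prop: comparison}
Let $Y$ be a model of $\X$. For every $\alpha$ and $\eps>0$ there is $\delta>0$ such that $S(\alpha,n,\eps)\le N(Y,n,\delta)$ for all $n$.
\end{prop}

\begin{proof}
Identify $\X$ with $(Y,\nu,U)$. Choose compact sets $K_a\subset\alpha^{-1}(a)$ whose union $K$ has measure at least $1-\eps^2$. Choose $\delta$ so that distinct $K_a$ are more than $2\delta$ apart. To a point $z$ assign a word whose letter at $v\in Q_n$ is $a$ whenever $\rho(U^vz,K_a)\le\delta$. If $\rho_n(y,z)\le\delta$, this word agrees with the name of $y$ at every $v$ with $U^vy\in K$. By Markov's inequality, outside a set of points $y$ of measure at most $\eps$, these $v$ form a fraction at least $1-\eps$ of $Q_n$.
\end{proof}

We will also use the standard estimate that a Hamming ball of radius $1/4$ in $\{0,1\}^m$ has at most $2^{H(1/4,3/4)m}\le2^{0.82m}$ points.

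\subsection{Rank-one actions}\label{subsec: rank one}
We recall cutting and stacking in the $(C,F)$ notation; see \cite{Da01}. Let $F_k$ be cubes in $\Z^d$ whose sides tend to infinity. Let $C_k$ be finite sets such that the translates $F_k+c$, $c\in C_k$, are disjoint subsets of $F_{k+1}$. Assume that
\begin{equation}\label{eq: finite measure}
\prod_{k\ge1}\frac{|F_k|\,|C_k|}{|F_{k+1}|}>0.
\end{equation}
Put $X_k=F_k\times C_k\times C_{k+1}\times\cdots$, and embed $X_k$ in $X_{k+1}$ by
\[
(u,c_k,c_{k+1},\dots)\mapsto(u+c_k,c_{k+1},\dots).
\]
By \eqref{eq: finite measure}, the union $X=\bigcup_kX_k$ carries a probability measure $\mu$ whose restriction to each $X_k$ is proportional to the product of the uniform measures. In particular, conditionally on $X_j$, the coordinates $c_k$ with $k\ge j$ are independent and uniform.

For $x\in X_k$ let $p_k(x)\in F_k$ be its first coordinate, so that
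\[
p_{k+1}(x)=p_k(x)+c_k(x).
\]
If $p_k(x)+v\in F_k$, we obtain $T^vx$ by adding $v$ to this coordinate. This defines, modulo null sets, a free ergodic measure-preserving action, which is said to be of \emph{rank one}. The sets $\{x\in X_k:p_k(x)=u\}$ are the \emph{levels} of $X_k$. The partitions of $X$ into the levels of $X_k$ and the set $X\setminus X_k$ increase with $k$ and generate the $\sigma$-algebra.

\section{The construction}\label{sec: construction}

Fix $d$, $(a_n)$ and $(b_n)$ as in Theorem \ref{thm: main}. Replacing $b_n$ by $\max(b_n,n)$, we may assume that $b_n\to\infty$.

We define integers $h_k$, $L_k$, $M_k$ inductively, starting with $h_1=2$. Given $h_k$, choose $L_k\ge k$ so large that
\begin{equation}\label{eq: L}
\log b_{h_kL_k}\le L_k^d/10.
\end{equation}
This is possible because $\log b_n=o(n^d)$. Next choose a multiple $M_k$ of $k\,2^{L_k^d}$, and put
\[
h_{k+1}=h_k(L_kM_k+1).
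\]
We take $M_k$ so large that
\begin{equation}\label{eq: M}
a_n\ge h_k^d\quad\text{for all }n\ge h_{k+1}.
\end{equation}
Note that $h_{k+1}/h_k>2^k$.

Divide the cube $Q_{L_kM_k}$ into the \emph{blocks} $L_km'+Q_{L_k}$, where $m'\in Q_{M_k}$. Declare a fraction $1/k$ of the blocks to be \emph{marked}. Choose a function $\sigma_k\colon Q_{L_kM_k}\to\{0,1\}$ that vanishes on the unmarked blocks, and such that every pattern in $\{0,1\}^{Q_{L_k}}$ occurs on the same number of marked blocks. The divisibility condition on $M_k$ allows this. The function $\sigma_k$ equals $1$ on a fraction $1/(2k)$ of its domain.

Let $e(k)=e_i$, where $i\equiv k\pmod d$, and put
\[
F_k=Q_{h_k-1},\qquad C_k=\{h_km+\sigma_k(m)e(k):m\in Q_{L_kM_k}\}.
\]
The translate of $F_k$ with index $m$ lies in the cell $h_km+Q_{h_k}$. These cells are disjoint and fill $Q_{h_{k+1}-h_k}\subset F_{k+1}$. Moreover,
\[
\frac{|F_k|\,|C_k|}{|F_{k+1}|}\ge\Big(1-\frac1{h_k}\Big)^d\Big(1-\frac{h_k}{h_{k+1}}\Big)^d\ge(1-2^{-k})^{2d},
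\]
so \eqref{eq: finite measure} holds. In the next two sections $\X=(X,\mu,T)$ is the resulting rank-one action.

For $x\in X_k$, let $m_k(x)\in Q_{L_kM_k}$ be the index of $c_k(x)$. Let $s_k(x)\in\{0,1\}^{Q_{L_k}}$ be the pattern of $\sigma_k$ on the block containing $m_k(x)$.

\section{Measure complexity; upper bound}

We first show that, on cubes of side less than $h_{k+1}$, the action looks like a translation on $\Z^d/h_{k-1}\Z^d$.

\begin{lem}\label{lem: periodic}
There is a sequence $\eta_k\to0$ such that, for every $k\ge2$ and $v\in Q_{h_{k+1}}$, the following holds outside a set of measure $\eta_k$: both $x$ and $T^vx$ lie in $X_{k-1}$, and
\[
p_{k-1}(T^vx)\equiv p_{k-1}(x)+v\pmod{h_{k-1}\Z^d}.
\]
\end{lem}

\begin{proof}
Let $E_k$ be the set of $x\in X_{k-1}$ such that $\sigma_l(m_l(x))=0$ for $l=k-1,k,k+1$. Then
\[
\mu(X\setminus E_k)\le\mu(X\setminus X_{k-1})+\frac{3}{2(k-1)}\longrightarrow0.
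\]
On $E_k$ the vectors $c_{k-1},c_k,c_{k+1}$ belong to $h_{k-1}\Z^d$. Hence $p_{k+2}\equiv p_{k-1}$ on $E_k$ modulo this lattice.

The set of $x\in X_{k+2}$ with $p_{k+2}(x)+v\notin F_{k+2}$ has measure at most $d\,h_{k+1}/(h_{k+2}-1)$, which tends to $0$. For all other $x\in X_{k+2}$ we have $p_{k+2}(T^vx)=p_{k+2}(x)+v$. If, in addition, both $x$ and $T^vx$ lie in $E_k$, the required congruence follows.
\end{proof}

\begin{prop}\label{prop: upper}
The measure complexity of $\X$ is at most $(a_n)$.
\end{prop}

\begin{proof}
Fix $\alpha\colon X\to A$ and $\eps>0$. Since the levels generate, there are maps $\varphi_k\colon F_{k-1}\to A$ such that $\alpha=\varphi_k\circ p_{k-1}$ outside a set of measure $\eta_k'$, where $\eta_k'\to0$. The cube $F_{k-1}$ injects into $\Z^d/h_{k-1}\Z^d$, so we may extend $\varphi_k$ to an $h_{k-1}\Z^d$-periodic map on $\Z^d$. Put $p_{k-1}=0$ outside $X_{k-1}$.

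Let $h_k\le n<h_{k+1}$. By Lemma \ref{lem: periodic}, for every $v\in Q_n$ we have
\[
\mu\{x:\alpha(T^vx)\ne\varphi_k(p_{k-1}(x)+v)\}\le\eta_k+\eta_k'.
\]
So the expected Hamming distance between the $n$-name of $x$ and the word $(\varphi_k(p_{k-1}(x)+v))_{v\in Q_n}$ is at most $\eta_k+\eta_k'$. There are at most $h_{k-1}^d$ such words. Once $\eta_k+\eta_k'\le\eps^2$, Markov's inequality and \eqref{eq: M} give
\[
S(\alpha,n,\eps)\le h_{k-1}^d\le a_n.\qedhere
\]
\end{proof}

\section{Topological complexity; lower bound}

Here is the outline. First we show that, for infinitely many $k$, the pattern $s_k(x)$ of a typical point is far from any prescribed small set of patterns. Then we show that a nontrivial joining with $Y$ allows one to read most of $s_k(x)$ from an orbit segment in $Y$. If $Y$ has few orbit segments, these two facts contradict each other.

Put $r_k=h_kL_k$.

\begin{lem}\label{lem: incompressible}
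Fix $i\in\{1,\dots,d\}$. For each sufficiently large $k\equiv i\pmod d$, let $\mathcal D_k\subset\{0,1\}^{Q_{L_k}}$ be a set of at most $b_{r_k}$ patterns. Then for $\mu$-a.e.\ $x$ there are infinitely many $k\equiv i\pmod d$ such that $s_k(x)$ is at Hamming distance more than $1/4$ from every pattern in $\mathcal D_k$.
\end{lem}

\begin{proof}
By \eqref{eq: L}, the $1/4$-neighbourhood of $\mathcal D_k$ has at most $2^{0.92L_k^d}$ elements. For large $k$ this is at most half of all patterns. So at least half of the marked blocks carry a pattern outside this neighbourhood.

Condition on $X_j$. For large $k\ge j$ in our residue class, the event that $m_k(x)$ lies in such a block has probability at least $1/(2k)$. It depends only on $c_k$, so these events are independent. The sum of their probabilities diverges, and the second Borel--Cantelli lemma applies. Since $j$ is arbitrary, the assertion follows.
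\end{proof}

For the next lemma, let $(Y,U)$ be any topological system. Let $\lambda$ be an ergodic invariant measure for $T\times U$ whose first marginal is $\mu$. Fix $e=e_i$, the indicator $f$ of a level of some $X_j$, and a continuous function $g\colon Y\to[-1,1]$. For $s\in\{0,1\}$ put
\[
\Phi_s(x,y)=f(T^{se}x)\,g(y),\qquad I_s=\int\Phi_s\,d\lambda.
\]

Consider only those $k\ge j$ with $e(k)=e$. The function $f$ is constant on each level of $X_k$; denote its value on $\{p_k=u\}$ by $f_k(u)$. For $y\in Y$ and $t\in Q_{L_k}$ put
\[
J_k(y,t)=\frac1{|F_k|}\sum_{u\in F_k}f_k(u)\,g(U^{h_kt+u}y).
\]
This number does not involve a point of $X$.

For $x\in X_k$, let $L_km'+Q_{L_k}$ be the block containing $m_k(x)$, and put
\[
w_k(x)=r_km'-p_{k+1}(x).
\]
Thus $T^{w_k(x)}x$ sits at the corner of the part of $X_{k+1}$ occupied by this block, and $-w_k(x)\in Q_{r_k}$.

\begin{lem}\label{lem: reading}
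For $\lambda$-a.e.\ $(x,y)$ we have
\[
\frac1{L_k^d}\sum_{t\in Q_{L_k}}\Big|J_k\big(U^{w_k(x)}y,t\big)-I_{s_k(x)(t)}\Big|\longrightarrow0
\]
as $k\to\infty$ with $e(k)=e$.
\end{lem}

\begin{proof}
Write $w=w_k(x)$, $s=s_k(x)$ and $V=T\times U$. For $u\in F_k$ and $t\in Q_{L_k}$, the point $T^{w+h_kt+u+s(t)e}x$ has position
\[
u+h_k(L_km'+t)+s(t)e
\]
in $X_{k+1}$. This is $u$ plus an element of $C_k$. Hence the point lies on the level $\{p_k=u\}$, and $f$ takes the value $f_k(u)$ there. Therefore
\begin{equation}\label{eq: J}
J_k(U^wy,t)=\frac1{|F_k|}\sum_{u\in F_k}\Phi_{s(t)}\big(V^{w+h_kt+u}(x,y)\big).
\end{equation}

For $\ell\in\N$ put
\[
\psi_\ell=\sum_{\tau\in\{0,1\}}\Big|\frac1{\ell^d}\sum_{v\in Q_\ell}\Phi_\tau\circ V^v-I_\tau\Big|.
\]
Translating $F_k$ by $v\in Q_\ell$ changes the average in \eqref{eq: J} by at most $2d\ell/(h_k-1)$. Averaging over $v$, we obtain
\[
\big|J_k(U^wy,t)-I_{s(t)}\big|\le\frac1{|F_k|}\sum_{u\in F_k}\psi_\ell\big(V^{w+h_kt+u}(x,y)\big)+\frac{2d\ell}{h_k-1}.
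\]
The sets $w+h_kt+F_k$, for $t\in Q_{L_k}$, are disjoint subsets of $(-r_k,r_k)^d$. So the quantity in the statement is at most
\[
\frac1{L_k^d(h_k-1)^d}\sum_{v\in(-r_k,r_k)^d\cap\Z^d}\psi_\ell\big(V^v(x,y)\big)+\frac{2d\ell}{h_k-1}.
\]
By the pointwise ergodic theorem, for a.e.\ $(x,y)$ and every $\ell$, this tends to $2^d\int\psi_\ell\,d\lambda$. By the mean ergodic theorem, $\int\psi_\ell\,d\lambda\to0$ as $\ell\to\infty$.
\end{proof}

\begin{prop}\label{prop: disjoint}
If $Y$ has topological complexity at most $(b_n)$, then $\X$ is disjoint from $(Y,\nu,U)$ for every invariant probability measure $\nu$.
\end{prop}

\begin{proof}
Since $\mu$ is ergodic, almost every ergodic component of a joining has first marginal $\mu$. So it is enough to prove that every ergodic $\lambda$ with first marginal $\mu$ is a product measure.

Take $e$, $f$, $g$ as above. We claim that $I_0=I_1$. Suppose instead that $\Delta=|I_0-I_1|>0$. Choose $\delta$ so that $\rho(y,y')\le\delta$ implies $|g(y)-g(y')|\le\Delta/4$. For large $k$ there is a $\delta$-spanning set $Z_k$ for $\rho_{r_k}$ with $|Z_k|\le b_{r_k}$.

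To each $z\in Z_k$ assign the following pattern $D_z\in\{0,1\}^{Q_{L_k}}$. Its letter at $t$ is the $\tau$ for which $I_\tau$ is nearest to $J_k(z,t)$, with $\tau=0$ in case of a tie. Let $\mathcal D_k=\{D_z:z\in Z_k\}$.

Given $(x,y)$ with $x\in X_k$, choose $z\in Z_k$ within $\delta$ of $y'=U^{w_k(x)}y$ in the metric $\rho_{r_k}$. Then $|J_k(z,t)-J_k(y',t)|\le\Delta/4$ for all $t$. If $D_z(t)\ne s_k(x)(t)$, then $J_k(z,t)$ is at distance at least $\Delta/2$ from $I_{s_k(x)(t)}$, and hence
\[
\big|J_k(y',t)-I_{s_k(x)(t)}\big|\ge\Delta/4.
\]
By Lemma \ref{lem: reading}, the fraction of such $t$ tends to $0$ almost surely. So for $\mu$-a.e.\ $x$ the distance from $s_k(x)$ to $\mathcal D_k$ tends to $0$ along the $k$ with $e(k)=e$. The sets $\mathcal D_k$ do not depend on $(x,y)$, so this contradicts Lemma \ref{lem: incompressible}. The claim is proved.

Let $G\in L^\infty(\mu)$ be the conditional expectation of $g(y)$ given $x$, with respect to $\lambda$. The claim says that
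\[
\int(f\circ T^{e_i}-f)\,G\,d\mu=0
\]
for every $i$ and every indicator $f$ of a level. These indicators span a dense subspace of $L^2(\mu)$. Hence $G$ is $T$-invariant, and therefore constant. This holds for every $g$, so $\lambda$ is a product measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The two numbered assertions are Propositions \ref{prop: upper} and \ref{prop: disjoint}. An action is never disjoint from a nontrivial factor of itself, which gives the last assertion. A nonconstant eigenfunction would give a nontrivial factor that acts by rotations of the circle. Such an action is isometric, so $N(Y,n,\delta)$ does not depend on $n$. As $b_n\to\infty$, this is impossible. Thus $\X$ is weakly mixing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: smooth}]
Apply Theorem \ref{thm: main} with $\log b_n=n^{3/2}$. Suppose that the maps $U^{e_i}$ are $\Lambda$-Lipschitz, with $\Lambda\ge1$. Then $\rho_n\le\Lambda^{dn}\rho$. If the upper box dimension of $Y$ is less than $D$, then
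\[
N(Y,n,\delta)\le C(\Lambda^{dn}/\delta)^D
\]
for a constant $C$ and all $\delta\le1$. This is at most $b_n$ for large $n$.
\end{proof}

\section{Lower entropy dimension; strictly ergodic models}\label{sec: JK}

From now on $d=1$. Our models are closed shift-invariant subsets of the space $(\{0,1\}^\N)^\Z$ of arrays, whose rows are indexed by $\N$. We use two elementary facts.

First, suppose that every tail of a sequence of sets $(A_i)$ is dense in the measure algebra, and that $\mu(A_i\triangle A_i')\to0$. Then the sets $A_i'$ generate the $\sigma$-algebra. So the map $x\mapsto(1_{A_i'}(T^vx))_{i,v}$ is an isomorphism onto its image measure, and the support $Y$ of that measure is a zero-dimensional model. We call it the \emph{model defined by $(A_i')$}.

Second, let $P(r,n)$ be the number of words of length $n$ that occur in the first $r$ rows of points of $Y$. For every $\delta$ there is $r$ such that arrays agreeing in their first $r$ rows on $[-r,r]$ are $\delta$-close. For this $r$ we have
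\begin{equation}\label{eq: rows}
N(Y,n,\delta)\le P(r,n+2r)\le2^{2r^2}P(r,n).
\end{equation}

The proof of Theorem \ref{thm: lower} follows the usual scheme of repeated block replacement for the Jewett--Krieger theorem; see \cite{Je70}, \cite{Kr72}, \cite{Gl03}. The additional point is to take the replacing blocks from an economical Hamming cover.

We regard a word over $\{0,1\}^k$ as an array with $k$ rows. For $r\le k$, an \emph{$r$-pattern} is a word of length $r$ over $\{0,1\}^r$. Its \emph{frequency} in a word is the number of its occurrences in the first $r$ rows, divided by the length of the word.

A \emph{$k$-system of length $n$} is a pair $(\W,\beta)$ with the following properties. The set $\W$ consists of words over $\{0,1\}^k$ of lengths $n$ and $n+1$, and both lengths occur. The map $\beta\colon X\to\{0,1\}^k$ is measurable, and almost every bi-infinite $\beta$-name is a concatenation of words from $\W$.

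\begin{lem}\label{lem: step}
Let $(\W,\beta)$ be a $(k-1)$-system, let $A\subset X$ be measurable, and let $0<\eps<1/2$. Put $\alpha=(\beta,1_A)$. For every sufficiently large $n$ there is a $k$-system $(\W',\beta')$ of length $n$ such that:
\begin{enumerate}
\item the first $k-1$ rows of each word of $\W'$ form a concatenation of words from $\W$;
\item for $r\le k$, the frequencies of any $r$-pattern in two words of $\W'$ differ by at most $4\eps$;
\item $|\W'|\le2S(\alpha,n,\eps)$;
\item $\mu\{\beta'\ne\alpha\}\le6\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an $n$-name of $\alpha$ \emph{typical} if it has positive probability and, for $r\le k$, the frequency of every $r$-pattern in it is within $\eps$ of the probability of that pattern. For large $n$ the typical names have total probability at least $1-\eps$, by the ergodic theorem. Take a cover realizing $S(\alpha,n,\eps)$, and select one typical name from each ball that contains one. We obtain a set $V$ of at most $S(\alpha,n,\eps)$ typical names. The set $G$ of points whose $n$-name is within $2\eps$ of $V$ has measure at least $1-2\eps$.

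Let $\ell$ be the length of $(\W,\beta)$. The first $k-1$ rows of $w\in V$ form a subword of a concatenation of words from $\W$; fix such a concatenation. Remove from $w$ a prefix and a suffix, each of length between $\ell^2$ and $\ell^2+\ell$, so that both cuts fall between words of the concatenation.

Every integer that is at least $\ell^2$ is a sum of terms equal to $\ell$ or $\ell+1$. So we can replace the prefix and the suffix by concatenations of words from $\W$ of the same lengths, with zeros in the last row. This gives a word $w'$ of length $n$. Using a suffix that is longer by one gives a word $w''$ of length $n+1$. Let $\W'$ consist of all the words $w'$ and $w''$. Assertions (1) and (3) are clear. We have altered a number of letters that is bounded independently of $n$, so (2) holds for large $n$.

By the Rokhlin lemma there is a set $B$ of positive measure whose return times are at least $2n(n+1)/\eps$. Almost every orbit is cut into finite return intervals of $B$. For $0\le j<n$, divide each return interval, from left to right, into $j$ pieces of length $n+1$, then pieces of length $n$, and finally fewer than $n$ pieces of length $n+1$. The number of the final pieces is determined by the return time modulo $n$. The pieces of length $n+1$ cover a set of measure at most $\eps$.

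Let $B_j$ be the set of initial points of the pieces of length $n$. Their positions in the return intervals are congruent to $j$ modulo $n$, so the sets $B_j$ are disjoint. Fix $j$ with $\mu(B_j\setminus G)\le2\eps/n$.

On a piece of length $n$ that starts in $G$, define $\beta'$ by writing $w'$, where $w$ is the first word of $V$ within $2\eps$ of the $\alpha$-name of the piece. On every other piece write a fixed word of $\W'$ of the correct length. The pieces of length $n$ that start outside $G$ cover a set of measure at most $2\eps$. Hence
\[
\mu\{\beta'\ne\alpha\}\le\eps+2\eps+2\eps+\frac{2(\ell^2+\ell)}{n},
\]
which is at most $6\eps$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Choose sets $A_k$ so that every tail of the sequence is dense in the measure algebra, and put $\eps_k=2^{-k-1}$. Start with the trivial $0$-system of length $1$. Apply Lemma \ref{lem: step} repeatedly, with $A=A_k$ and $\eps=\eps_k$. We obtain $k$-systems $(\W_k,\beta_k)$ of lengths $n_k\to\infty$. Once $\alpha_k=(\beta_{k-1},1_{A_k})$ is known, we may take any sufficiently large integer as $n_k$.

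By (4) and the Borel--Cantelli lemma, the $i$-th coordinate of $\beta_k$ is eventually constant in $k$ at almost every point. Its limit is the indicator of a set $A_i'$ with
\[
\mu(A_i\triangle A_i')\le6\sum_{k\ge i}\eps_k.
\]
Let $Y$ be the model defined by $(A_i')$. The set of bi-infinite concatenations of words from $\W_k$ is closed. So, by (1), the first $k$ rows of every point of $Y$ form such a concatenation.

By (2), any two invariant measures on $Y$ give an $r$-pattern probabilities that differ by at most $4\eps_k+r/n_k$, for every $k\ge r$. Hence $Y$ is uniquely ergodic. It is the support of its invariant measure, so it is also minimal.

A word of length $n_k$ in the first $k$ rows of $Y$ lies in a concatenation of two words from $\W_k$, and starts in the first of them. Therefore $P(r,n_k)\le(n_k+1)|\W_k|^2$ for $k\ge r$. By (3) and \eqref{eq: rows}, for every $\delta$ there is $C_\delta$ such that
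\begin{equation}\label{eq: JK bound}
N(Y,n_k,\delta)\le C_\delta\,n_k\,S(\alpha_k,n_k,\eps_k)^2
\end{equation}
for all large $k$.

For the second assertion of the theorem, choose $n_k$ with $S(\alpha_k,n_k,\eps_k)\le a_{n_k}$. For the first, choose $n_k$ with
\[
\log S(\alpha_k,n_k,\eps_k)\le n_k^{\lD(\X)+1/k}.
\]
Then \eqref{eq: JK bound} gives $\lD(Y)\le\lD(\X)$. The reverse inequality follows from Proposition \ref{prop: comparison}.
\end{proof}

\section{Upper entropy dimension; zero-dimensional models}\label{sec: zero}

A bound on Shannon entropy makes the exceptional names rare enough for the first Borel--Cantelli lemma. We can then erase them at all scales simultaneously.

\begin{lem}\label{lem: erase}
Let $\gamma(A)<\beta$ and $\eta>0$. There is a set $A'\subset A$ with $\mu(A\setminus A')<\eta$ such that, for all large $n$, the number of $n$-names of $1_{A'}$ is at most
\[
1+(n+1)^2(4n+1)\,2^{n^\beta}.
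\]
\end{lem}

\begin{proof}
Let $W_j$ be the set of names of $1_A$ on the interval $[-2^{j+1},2^{j+1}]$ that have probability at least $2^{-2^{j\beta}}$. Then $|W_j|\le2^{2^{j\beta}}$. By Markov's inequality, the name on this interval lies outside $W_j$ with probability at most
\[
H(A,2^{j+2}+1)\,2^{-j\beta}.
\]
These numbers are summable, because $\gamma(A)<\beta$.

Call a word of length $n$, where $2^j\le n<2^{j+1}$, \emph{regular} if it is a subword of a word in $W_j$. There are at most $(4n+1)2^{n^\beta}$ regular words of length $n$. By the Borel--Cantelli lemma, for a.e.\ $x$ all sufficiently long intervals containing $0$ carry regular names.

Let $E$ be the set of points for which some interval of length at least $n_0$ containing $0$ carries an irregular name. Choose $n_0$ so large that $\mu(E)<\eta$, and put $A'=A\setminus E$. The name of $1_{A'}$ is obtained from that of $1_A$ by writing zeros on all irregular intervals of length at least $n_0$.

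Fix an interval $I$ of length $n\ge n_0$. If the name of $1_A$ on $I$ is irregular, then the name of $1_{A'}$ on $I$ is zero. Suppose that it is regular. It determines the irregular intervals contained in $I$. The traces on $I$ of the other irregular intervals make up a prefix and a suffix of $I$, and there are at most $(n+1)^2$ possibilities for these. This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}]
Let $Y$ be a zero-dimensional model. Its clopen sets are dense in the measure algebra. For a clopen set $A$ and all small $\delta$, the number of $n$-names of $1_A$ is at most $N(Y,n,\delta)$. Hence $H(A,n)\le\log N(Y,n,\delta)$, and $\gamma(A)\le\uD(Y)$. It follows that $\gamma(\X)\le\uD(Y)$.

Conversely, let $\beta>\gamma(\X)$. Choose sets $A_i$ with $\gamma(A_i)<\beta$ so that every tail of the sequence is dense. Lemma \ref{lem: erase}, with $\eta=2^{-i}$, gives sets $A_i'$. In the model $Y$ defined by $(A_i')$ we have $\log P(r,n)=O(n^\beta)$ for each fixed $r$. By \eqref{eq: rows}, $\uD(Y)\le\beta$.
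\end{proof}

\end{document}
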